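\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\GL}{{\rm GL}}
\newcommand{\Ind}{{\rm Ind}}\newcommand{\sgn}{{\rm sgn}}\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}\newcommand{\e}{\epsilon}\newcommand{\hf}{\tfrac12}

\begin{document}

\begin{abstract}
Raghuram and Shahidi determined how the periods of a regular algebraic cuspidal representation $\pi$ of $\GL_n(\A_F)$ change under twisting by an algebraic Hecke character of $F$. We let the character $\xi$ belong to a finite extension $E$, and express the periods of $\pi_E\otimes\xi$ as monomials in those of $\pi$. For solvable Galois extensions and invariant signatures the relation is ${\rm Aut}(\C)$-equivariant. It holds in every weight, trivial coefficients included, if $F$ is totally real or CM, and over every $F$ if the weight is regular. In regular weight we also treat non-solvable extensions, up to algebraic numbers, when base change exists. The passage to all weights rests on a simultaneous nonvanishing theorem for central Rankin--Selberg $L$-values.
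\end{abstract}

\title[Periods and induced twists]{Periods of cusp forms on $\GL_n$ under twisting by characters of an extension field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper studies the Betti--Whittaker periods $p^\e(\pi)$ of a regular algebraic cuspidal representation $\pi$ of $\GL_n(\A_F)$. Here $\e$ is a family of signs indexed by the real places of the number field $F$. It is arbitrary for even $n$ and determined by $\pi$ for odd $n$. The main theorem of Raghuram and Shahidi \cite{RS} says that
$$
p^{\e\e_\xi}(\pi\otimes\xi)\sim\G(\xi)^{n(n-1)/2}\,p^\e(\pi)
$$
for an algebraic Hecke character $\xi$ of $F$ with signature $\e_\xi$ and Gauss sum $\G(\xi)$. The symbol $\sim$ means that the quotient of the two sides is ${\rm Aut}(\C)$-equivariant.

They compare this with conjectures of Blasius \cite{Bl} and Panchishkin \cite{Pa}, which concern twists of a motive by Artin motives of any rank. Our aim is to pass to twists of higher rank. If $\xi$ is a character of an extension $E/F$, the twist of $\pi$ by $\Ind_E^F\xi$ is induced from $\pi_E\otimes\xi$, where $\pi_E$ is the base change. So we ask for the periods of $\pi_E\otimes\xi$. We work under the following hypothesis, whose first alternative includes all totally real and all CM fields.

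\smallskip
\noindent{\bf (H)} {\it Either $F$ is obtained from a totally real field by a tower of cyclic extensions, or the highest weight of the coefficient system of $\pi$ is regular.}

\smallskip
\noindent{\bf Theorem~\ref{main} (a special case).} {\it Assume {\rm (H)}. Let $E/F$ be a solvable Galois extension of degree $d$ in which the real places split, with $\pi_E$ cuspidal. Put $\Delta_{E/F}=(D_E/D_F^d)^{1/2}$, where $D$ denotes the discriminant. For every algebraic Hecke character $\xi$ of $E$,
$$
p^{\e\e_\xi}(\pi_E\otimes\xi)\sim\big(\G(\xi)\Delta_{E/F}\big)^{n(n-1)/2}\,p^\e(\pi)^d.
$$}

The case $E=F$ is the theorem of \cite{RS}. The full statement lets real places become complex. Up to algebraic numbers it also covers all signatures of $E$ and, in regular weight, non-solvable extensions along which base change exists. A by-product is

\smallskip
\noindent{\bf Theorem~\ref{factor}.} {\it Assume {\rm (H)} and let $n$ be even. There are numbers $q_v(\pi)$, one for each real place, such that $p^\e(\pi)\sim p^+(\pi)\prod_{\e_v=-}q_v(\pi)$ for all $\e$.}

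\smallskip
For $n=2$, relations of this kind go back to conjectures of Shimura; see Yoshida \cite{Yo} and Hida \cite{Hi}, to whom we owe the use of quadratic base change for factorizing periods. Lin \cite{Lin} studied base change for the coherent periods of unitary groups, under self-duality and regularity assumptions. For the periods $p^\e$ and general $n$, relations are known for isobaric sums \cite{Ma,GL,Ch1}, for duality \cite{Ch2,CCDR,JLS2} and for automorphisms of $F$ \cite{CCDR}. Hara and Namikawa \cite{HN} interpret $p^\e(\pi)$ motivically, assuming Deligne's conjecture.

Twisting, duality and field automorphisms all come from operations on the cohomology of one locally symmetric space. No such operation is known for base change, so we use $L$-values. The obstacle is that for trivial coefficients the relevant Rankin--Selberg values are central, and many of them must be nonzero at once. For twists by characters this is an open problem. We use twists of large rank instead. Theorem~\ref{nonvan} takes finitely many cuspidal representations $T_i$, none dual to itself or to another, and produces a single $\Lambda$ with prescribed regular infinity type and $L(\hf,\Lambda\times T_i)\ne0$ for all $i$.

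The proof of Theorem~\ref{main} then has two steps. We first replace $\pi$ by a representation built from Hecke characters with the same component at infinity. The device of adding a shifted isobaric summand and cancelling its contribution comes from Chen \cite{Ch1}. We then descend from $\GL_n$ to $\GL_1$ in the manner of Mahnkopf \cite{Ma}. Sections \ref{s:periods} and \ref{s:nonvan} share only their terminology, and \S\ref{s:main} uses both. The cases left open are listed in \S\ref{s:remarks}.

\section{Periods of isobaric representations}\label{s:periods}

\subsection{Notation and some preliminaries}\label{s:notation}

We write $|\cdot|$ for the ad\`elic norm of the determinant, $\omega_\Pi$ for a central character, and $\psi=\psi_\Q\circ{\rm Tr}_{F/\Q}$ for the standard additive character. Signatures are characters of $\pi_0(F_\infty^\times)$. We pull them back to extension fields without change of notation. For an algebraic Hecke character, $\e_\xi$ is defined by $\xi_v(x)=x^w\e_{\xi,v}(x)$ at real places.

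Fix $\sigma\in{\rm Aut}(\C)$, and let $t\in\widehat\Z^\times$ be its cyclotomic character. Suppose that a number $x\neq0$ is attached to some algebraic representations. Let $x^\sigma$ be the number attached to their $\sigma$-conjugates, with fields, places and signatures unchanged. Put
$$\partial x=\sigma(x)/x^\sigma .$$
Thus $x\sim y$ means that $\partial x=\partial y$ for every $\sigma$. We write $x\approx y$ if $x/y$ is algebraic. This holds if $\partial x=\partial y$ for all $\sigma$ fixing $\overline\Q$.

Gauss sums are normalized as in \cite{CCDR}, so that $\partial\G(\xi)=\sigma(\xi(t))$. (The first version of \cite{RS} uses the inverse convention.) If $E/F$ is abelian and $\eta$ runs over the characters of its Galois group, then $\prod\eta=\det\Ind_E^F1$. The restriction of this character to the id\`eles of $\Q$ corresponds to $\Q(\Delta_{E/F})$, so
\begin{equation}\label{disc}
\textstyle\prod_\eta\eta(t)=\partial\Delta_{E/F}=\pm1 .
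\end{equation}

We use cyclic base change and automorphic induction \cite{AC} freely, together with the following facts about unitary cuspidal $\pi,\pi'$ \cite{JS,JPSS,MW1,Sh}. Their local components have exponents less than $\hf$ in absolute value. The partial $L$-function $L^S(s,\pi\times\pi')$ is holomorphic at $\hf$ and has no zero in ${\rm Re}(s)\ge1$. It is entire unless $\pi'$ is a twist of $\pi^\vee$ by a power of $|\cdot|$.

\subsection{Definition of the periods}

Let $\Pi=\pi_1\boxplus\dots\boxplus\pi_k$ be an isobaric representation of $\GL_n(\A_F)$. The {\it exponent} of the cuspidal constituent $\pi_j$ is the real number $e_j$ for which $\pi_j|\cdot|^{-e_j}$ is unitary. We arrange that $e_1\ge\dots\ge e_k$, and call $\Pi$ {\it pure} if these are all equal. At an embedding $\tau:F\to\C$, the Langlands parameter restricted to $\C^\times$ is a sum of characters $z^{p_{\tau,i}}\bar z^{q_{\tau,i}}$. We call the numbers $a_{\tau,i}=(p_{\tau,i}-q_{\tau,i})/2$ the {\it angles} of $\Pi$.

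We say that $\Pi$ is {\it cohomological} if, for every $\tau$, the $p_{\tau,i}$ and $q_{\tau,i}$ lie in $\frac{n-1}2+\Z$ and the characters can be ordered so that
$$p_{\tau,1}>\dots>p_{\tau,n},\qquad q_{\tau,1}<\dots<q_{\tau,n}.$$
Its weight is $\mu_{\tau,i}=p_{\tau,i}-\frac{n+1}2+i$. The weight is regular when consecutive $p_{\tau,i}$ differ by at least $2$. A cuspidal representation is cohomological exactly when it is regular algebraic. Applying Clozel's theorem and purity lemma \cite{Cl} to the $\pi_j|\cdot|^{(n-n_j)/2}$, where $n_j$ is the rank of $\pi_j$, we obtain a conjugate $\Pi^\sigma$. Its pairs $(p,q)$ at $\tau$ are those of $\Pi$ at $\sigma^{-1}\tau$, so it is cohomological.

Let $\Pi$ be cohomological and put $I(\Pi)=\Ind_P(\pi_1\otimes\dots\otimes\pi_k)$. Its archimedean components $\Pi_v$ are irreducible and generic. Their cohomology with coefficients in $M_{\mu_v}^\vee$ starts in degree $b_v=\lfloor n^2/4\rfloor$ if $v$ is real, and $b_v=n(n-1)/2$ if $v$ is complex. In that degree each signature occurs at most once. At a real place both signs occur if $n$ is even, and one sign occurs if $n$ is odd \cite[\S1.1]{JLS1}. The signatures that occur are called {\it permissible}.

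As in \cite{RS}, we fix generators of these lines in the Whittaker models, once and for all for $\R$ and for $\C$, compatibly with twisting by algebraic characters. For the trivial character of $\GL_1$ we take $1$. In a tower of fields we identify complex completions with $\C$ compatibly. Let $\mathbf w$ be the product of the local generators in a fixed order, and let $b=\sum b_v$.

Put $X_n=\GL_n(F)\backslash\GL_n(\A_F)/\R_{>0}K_\infty^0K_f$, with $K_\infty$ maximal compact. We always pass to the limit over $K_f$ in cohomology. Let $H^\e(\Pi)\subset H^b(X_n,M_\mu^\vee)(\e)$ be the generalized eigenspace for the Hecke eigenvalues of $\Pi$ at almost all places.

\begin{lemma}\label{eis}
The Eisenstein series embed $I(\Pi)$ in the space of automorphic forms, and $\phi_f\mapsto\mathbf w\otimes\phi_f$ is an isomorphism $I(\Pi)_f\to H^\e(\Pi)$.
\end{lemma}

\begin{proof}
The angles are distinct, so no two constituents differ by a power of $|\cdot|$. The $L$-functions in the constant terms are therefore entire, and those in the denominators do not vanish. The normalized local operators are holomorphic in the closed positive chamber \cite{MW1}. Hence the Eisenstein series are holomorphic at our point. The summands of the constant term along $P$ have distinct cuspidal data, so the identity summand recovers the section.

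By \cite[Theorem 1.4]{FS} and \cite{JS}, the automorphic forms in the generalized eigenspace are the Taylor coefficients of these series. They form the module $\Ind_P(\pi_1\otimes\dots\otimes\pi_k\otimes\C[\mathfrak a])$, where $\mathfrak a=\mathfrak a_P^G$. Its relative Lie algebra cohomology is the generalized eigenspace in $H^\bullet(X_n,M_\mu^\vee)$ by \cite[Theorem 18]{Fr}. By \cite[III.3.3]{BW}, this cohomology is obtained from that of $I(\Pi)$ on replacing the factor $\wedge^\bullet\mathfrak a^*$ by $H^\bullet(\mathfrak a,\C[\mathfrak a])=\C$. So the two agree in the lowest degree.
\end{proof}

The Whittaker coefficient of the form representing $c\in H^\e(\Pi)$ is $\mathbf w\otimes\W_\Pi(c)$, where $\W_\Pi(c)$ is a Whittaker function on $\GL_n(\A_{F,f})$. The map $\W_\Pi$ is nonzero, being a product of Jacquet integrals divided by $\prod_{i<j}L^S(1,\pi_i\times\pi_j^\vee)$ \cite{Sh}. Let $\sigma$ act on Betti cohomology through the coefficients, and on Whittaker functions by
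$$(\sigma W)(g)=\sigma(W(t_ng)),\qquad t_n={\rm diag}(t^{1-n},\dots,t^{-1},1).$$
The representation $I(\Pi)_f$ may be reducible, but it has only one Whittaker functional up to scalars.

\begin{defn}
We let $\partial p^\e(\Pi)\in\C^\times$ be the scalar for which
$$\W_{\Pi^\sigma}\circ\sigma=\partial p^\e(\Pi)\cdot\sigma\circ\W_\Pi .$$
\end{defn}

For cuspidal $\Pi$, the map $\W_\Pi$ is inverse to the comparison map of \cite{RS}. So this scalar is $\sigma(p^\e(\Pi))/p^\e(\Pi^\sigma)$, as the notation suggests. Multiplication by $\xi\circ\det$ is the cup product with a class of degree zero, which $\sigma$ carries to the class of $\xi^\sigma$. Since $\det t_n=t^{-n(n-1)/2}$, the theorem of \cite{RS} persists:
\begin{equation}\label{twist}
\partial p^{\e\e_\xi}(\Pi\otimes\xi)=\sigma(\xi(t))^{n(n-1)/2}\,\partial p^\e(\Pi).
\end{equation}

\subsection{Behaviour under isobaric sums}

The following is a variant of the relations in \cite{Ma,GL,Ch1}. We shall not need to know its constant.

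\begin{prop}\label{sum}
Let $\Pi'$ and $\Pi$ be pure of ranks $n'$ and $n$, with $n'$ even and $\Pi'$ of larger exponent. Suppose that $\Pi'\boxplus\Pi$ is cohomological. For $S$ large,
$$
\partial p^\e(\Pi'\boxplus\Pi)=\kappa\,\sigma(\omega_\Pi(t))^{n'}\,\partial p^{\e\,\sgn^{n'/2}}(\Pi)\;\partial L^S(1,\Pi'\times\Pi^\vee),
$$
where $\kappa$ depends only on $\sigma$, $\e$, $S$, $\Pi'$ and $\Pi_\infty$.
\end{prop}

\begin{proof}
The representations $\Pi_1'=\Pi'|\cdot|^{n/2}$ and $\Pi_1=\Pi|\cdot|^{-n'/2}$ are cohomological. The unnormalized induction of $I(\Pi'_1)\otimes I(\Pi_1)$ from the parabolic $Q$ of type $(n',n)$ is $I(\Pi'\boxplus\Pi)$.

The cohomology of the Borel--Serre face of $Q$ is induced from that of the Levi factor, with coefficients in the cohomology of the nilradical \cite[Chapter 4]{HR}. By Kostant's theorem the latter contains the coefficient system of $\Pi_1'\otimes\Pi_1$ exactly once. Restriction and projection give a map
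$$r:H^\e(\Pi'\boxplus\Pi)\longrightarrow\Ind_Q\big(H^\e(\Pi'_1)\otimes H^\e(\Pi_1)\big).$$
It commutes with $\sigma$ up to a scalar, which comes from identifying the Kostant summand and depends only on $\sigma$ and the weights. On forms, $r$ is given by the constant term, in which only the identity summand has the required cuspidal support. So $r$ sends the class of an Eisenstein series to its section, times the nonzero constant comparing the archimedean generators under \cite[III.3.3]{BW}.

Let $c$ be spherical outside $S$, and put $f=(\W_{\Pi'_1}\otimes\W_{\Pi_1})r(c)$. For $g$ supported at the finite places of $S$, Shahidi's formula \cite{Sh} reads
$$\W(c)(g)=\frac{\kappa_\infty\,Jf(g)}{L^S(1,\Pi'\times\Pi^\vee)},\qquad Jf(g)=\int f(w_0ug)(1)\,\overline{\psi(u)}\,du .$$
Here $w_0=\left(\begin{smallmatrix}0&1_{n'}\\1_n&0\end{smallmatrix}\right)$, and $u$ runs over the unipotent radical of type $(n,n')$ at those places, with a rational measure. The constant $\kappa_\infty\neq0$ depends only on $F$, the measure and archimedean data. The integral stabilizes on compact subgroups, so it is a finite sum. Since $w_0t_{n+n'}w_0^{-1}={\rm diag}(t_{n'},t^{-n'}t_n)$, we get
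$$\sigma(Jf)=\sigma(\omega_\Pi(t))^{-n'}J(\sigma f).$$
Compare the formulas for $c$ and $\sigma c$, absorb $\partial p^\e(\Pi_1')$ into $\kappa$, and apply \eqref{twist} to $|\cdot|^{n'/2}$.
\end{proof}

\subsection{Rankin--Selberg $L$-values}

\begin{defn}\label{good}
A pair $(\Sigma,\Pi)$ of cohomological representations of ranks $N$ and $N-1$ is {\it good} if:
\begin{enumerate}
\item at each $\tau$, exactly one of the $-p_{\tau,j}(\Pi)$ lies between any two consecutive $p_{\tau,i}(\Sigma)$;
\item $L^S(\hf,\Sigma\times\Pi)\ne0$ for all large $S$;
\item at some finite place $v$, both $L_v(s,\Sigma\times\Pi)$ and $L_v(s,\Sigma^\vee\times\Pi^\vee)$ are finite at $s=\hf$.
\end{enumerate}
\end{defn}

Under (1), if $(p,q)$ and $(p',q')$ belong to $\Sigma$ and $\Pi$, then $p+p'$ and $q+q'$ are elements of $\hf+\Z$ of opposite signs. So the archimedean factors are finite at $\hf$, and $L^S(s,\Sigma\times\Pi)$ is entire. If $E/F$ is cyclic and $(\Sigma_E,\Pi_E)$ is good, then factorizing the $L$-functions shows that $(\Sigma\otimes\eta,\Pi)$ and $(\Sigma,\Pi\otimes\eta)$ are good for each character $\eta$ of ${\rm Gal}(E/F)$.

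Condition (1) says that the two coefficient systems have a $\GL_{N-1}$-invariant pairing. We fix one over $\Q$ for each pair of weights. The archimedean zeta integral at $\hf$, evaluated on our generators for the permissible signs with $\e_v\e'_v=\sgn^N$, is then a number $z(\Sigma_v,\Pi_v)$. It is nonzero by Jin, Liu and Sun \cite[Theorem 1.6(b)]{JLS1}, whose theorem covers all generic cohomological representations, tempered or not.

\begin{prop}\label{rs}
If $(\Sigma,\Pi)$ is good, $\e\e'=\sgn^N$ and $S$ is large, then
$$
\partial\Big(|D_F|^{\frac{(N-1)(N-2)}4}L^S(\hf,\Sigma\times\Pi)\prod_{v|\infty}z(\Sigma_v,\Pi_v)\Big)=\sigma(\omega_\Pi(t))\,\partial p^\e(\Sigma)\,\partial p^{\e'}(\Pi).
$$
\end{prop}

For cuspidal $\Sigma$ this is the familiar argument of \cite{Ma,Ra}. To allow Eisenstein series on both groups we smooth at two primes, as one does for Eisenstein modular symbols on $\GL_2$.

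\begin{proof}
Let $v_2$ be as in (3), and let $v_1$ be another finite place. Let $P_1\subset\GL_N(F_{v_1})$ be the mirabolic subgroup fixing the last coordinate of a column vector. Let $P_2\subset\GL_N(F_{v_2})$ be the stabilizer of the last basis vector $e_N$. Let $\tau_i$ be the representation of $P_i$ compactly induced from a generic character. It is the restriction of any supercuspidal representation. So it has no functional invariant under the unipotent radical of a proper parabolic of $\GL_N$, when that radical lies in $P_i$.

For a smooth $P_1\times P_2$-module $V$, let $V^\circ$ be the largest $\tau_1\otimes\tau_2$-isotypic submodule. The functor $V\mapsto V^\circ$ is exact \cite[\S3]{BZ} and commutes with $\sigma$.

\smallskip
{\it Step 1: lifting to relative cohomology.} The boundary hypersurfaces of the Borel--Serre compactification $\overline X_N$ are indexed by classes of pairs $(V,g)$, where $0\ne V\subsetneq F^N$ and $g\in\GL_N(\A_{F,f})$. Let $Z$ be the union of those having a representative with
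\begin{equation}\label{faces}
g_{v_1}^{-1}V\subset\langle e_1,\dots,e_{N-1}\rangle\qquad\text{or}\qquad e_N\in g_{v_2}^{-1}(V\otimes F_{v_2}).
\end{equation}
In the limit over $K_f$, this set is stable under $P_1\times P_2$. In the $i$th case of \eqref{faces}, the unipotent radical of the stabilizer of $g_{v_i}^{-1}V$ lies in $P_i$.

Cover $Z$ by closed sets according to $i$ and $\dim V$. An intersection of such sets is a union of faces of one parabolic type $Q$. Its cohomology consists of the restrictions, to a closed set of $g$ satisfying \eqref{faces}, of the functions in a module induced from $Q$. The unipotent radical of $Q$ acts trivially on the inducing module. Evaluation at any such $g$ therefore kills $\tau_1\otimes\tau_2$. By Mayer--Vietoris, $H^\bullet(Z)^\circ=0$. Hence
\begin{equation}\label{lift}
H^b(\overline X_N,Z)^\circ\simeq H^b(X_N)^\circ,
\end{equation}
compatibly with $\sigma$. (We suppress the coefficients.)

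\smallskip
{\it Step 2: the pairing.} Put $Y=\GL_{N-1}(F)\backslash\GL_{N-1}(\A_F)/K_\infty^0K_f$. Its dimension is the sum of the two bottom degrees, and it maps to $X_N$ and to $X_{N-1}$. Take a point of a Siegel set for $\GL_{N-1}$ and insert the entry $1$ among its diagonal entries according to size. The result lies in a Siegel set for a flag whose members either lie in $\langle e_1,\dots,e_{N-1}\rangle$ or contain $e_N$. So the image of $Y$ approaches only hypersurfaces in $Z$. Pullback thus maps $H^b(\overline X_N,Z)$ to $H_c^b(Y)$. With \eqref{lift} and Poincar\'e duality we obtain a pairing on $H^\e(\Sigma)^\circ\times H^{\e'}(\Pi)$ such that
\begin{equation}\label{pair}
\sigma\langle c,c'\rangle=\langle\sigma c,\sigma c'\rangle .
\end{equation}

We claim that $\langle c,c'\rangle=\int_Y\omega_c\wedge\omega_{c'}$, where $\omega_c,\omega_{c'}$ are the forms of Lemma~\ref{eis}. Let $\rho$ be the product of defining functions of all boundary hypersurfaces, and $\rho_Z$ the product over those in $Z$. Consider the forms on $X_N$ each of whose coordinate derivatives is $O(\rho^{-B}\rho_Z^A)$ for some $B$ and all $A$. They form a complex $\Omega$ of fine sheaves on $\overline X_N$. Near a point of $Z$ it is contracted by integrating from a hypersurface of $Z$. Elsewhere, the radial homotopy towards an interior point shows that it resolves the local system. So $\Omega$ computes $H^\bullet(\overline X_N,Z)$, as does its subcomplex of forms vanishing near $Z$.

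For $c\in H^\e(\Sigma)^\circ$, the constant term of $\omega_c$ along the stabilizer of $V$ vanishes at every $g$ satisfying \eqref{faces}, because it is a functional invariant under a unipotent radical in $P_i$. By \cite[I.2.10]{MW2}, $\omega_c$ lies in $\Omega$. Its relative class depends $P_1\times P_2$-equivariantly on $c$, so it is the lift \eqref{lift}. Write $\omega_c=\omega_0+d\beta$, with $\beta\in\Omega$ and $\omega_0$ vanishing near $Z$. Forms in $\Omega$ decrease rapidly on $Y$, and $\omega_{c'}$ has moderate growth. Stokes' theorem proves the claim.

\smallskip
{\it Step 3: unfolding.} The automorphic forms in $\omega_c$ have vanishing standard constant terms on the ad\`elic mirabolic subgroup. They therefore have the usual Fourier--Whittaker expansion there. The integral, with $|\det|^s$ inserted, is entire and unfolds for ${\rm Re}(s)\gg0$. At $s=0$ it gives, up to a rational factor independent of $\sigma$,
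$$\langle c,c'\rangle=|D_F|^{\frac{(N-1)(N-2)}4}L^S(\hf,\Sigma\times\Pi)\prod_{v|\infty}z(\Sigma_v,\Pi_v)\prod_{v\in S,\,v\nmid\infty}\Psi_v(0).$$
The discriminant comes from the Tamagawa measure on the unipotent subgroup of $\GL_{N-1}$. The $\Psi_v(s)$ are the local zeta integrals of $\W(c)$ and $\W(c')$ for rational measures.

We can make each $\Psi_v$ regular and nonzero at $0$. For $v\ne v_2$, take a vector in the submodule compactly induced for the mirabolic. Its Whittaker function restricts to an arbitrary function on the mirabolic with compact support modulo the unipotent subgroup. At $v_2$ the same remark applies to the dual integral. The local functional equation \cite{JPSS} then suffices, since the $\gamma$-factor is finite and nonzero by (3).

Each $\Psi_v$ is a rational function of $q_v^{-s}$ whose Laurent coefficients are finite sums. Since $t_N={\rm diag}(t^{-1}t_{N-1},1)$, applying $\sigma$ to both Whittaker functions replaces $\prod\Psi_v(0)$ by $\sigma\big(\omega_\Pi(t)\prod\Psi_v(0)\big)$. Now \eqref{pair} gives the proposition, including the nonvanishing of the conjugate $L$-value.
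\end{proof}

\section{Some nonvanishing results}\label{s:nonvan}

\subsection{Twists of large rank}

Let $F_0$ be totally real. Let $L_0$ be either $F_0$ (the symplectic case) or a totally imaginary quadratic extension with a CM type $\Phi$ (the unitary case). Write $T^*$ for the contragredient of $T$, conjugated over $F_0$ in the unitary case.

\begin{thm}\label{nonvan}
Let $T_1,\dots,T_r$ be unitary cuspidal representations of groups $\GL_{m_i}(\A_{L_0})$, with $T_i\not\simeq T_j^*$ for all $i,j$. Let $N\ge\sum m_i$. There is a number $B$ with the following property.

Let $\lambda$ be a set of numbers at mutual distance at least $B$. In the symplectic case let it be $\{0,\pm\lambda_1,\dots,\pm\lambda_N\}\subset\Z$. In the unitary case let it consist of $2N$ elements of $\hf+\Z$. Then there is an everywhere tempered isobaric representation $\Lambda\simeq\Lambda^*$ over $L_0$, with angles $\lambda$ at every embedding (in $\Phi$, in the unitary case), such that
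$$L(\hf,\Lambda\times T_i)\ne0\qquad(1\le i\le r).$$
\end{thm}

We project the kernel of a known zeta integral onto a discrete series. The use of weak approximation is in the spirit of the Burger--Sarnak principle, as applied by Harris and Li \cite{HL}.

\begin{proof}
Discarding repetitions and adding characters, we may assume that the $T_i$ are distinct and that $T=\boxplus T_i$ has rank $N$. Let $G$ be ${\rm Sp}_{2N}$ or ${\rm U}(N,N)$ over $F_0$, with Siegel parabolic $P=\GL_N\ltimes U$. Let $\omega$ be the Weil representation on Schwartz functions of $x\in\A_{L_0}^N$, with theta series $\theta(\varphi)$. The Levi factor acts by $\gamma(a)|\det a|^{1/2}\varphi(xa)$ for a character $\gamma$.

Put $I(s)=\Ind_P^G(\gamma^{-1}T|\cdot|^s)$. In the symplectic case, $\omega$, $\gamma$ and $I(s)$ are genuine on the metaplectic cover. The Eisenstein series $\mathcal E(f,s)$ are holomorphic on the unitary axis \cite[IV.1.11]{MW2}. The $2r$ representations $T_i,T_i^*$ are distinct, so the constant term shows that $f\mapsto\mathcal E(f)=\mathcal E(f,0)$ is injective on $I=I(0)$.

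\smallskip
{\it Step 1: the local tensor product.} Let $S$ consist of the archimedean places and one finite place $v_0$, inert in the unitary case. For $v\in S$, let $P_N$ be the mirabolic subgroup of the Levi factor. Use unitary induction. The restriction of $\gamma^{-1}\omega_v$ to $P$ is induced from a character of $P_NU$, because $\GL_N$ is transitive on the nonzero $x$. The restriction of the generic unitary representation $T_v$ to $P_N$ is induced from a generic character \cite{JS,Ber,Bar}. Induction in stages gives
$$I_v\,\widehat\otimes\,\omega_v\simeq L^2(U_G\backslash G(F_{0,v}),\psi_G),$$
where $U_G$ is maximal unipotent and $\psi_G$ is generic. This space contains every $\psi_G$-generic supercuspidal representation, and every $\psi_G$-generic real discrete series \cite[15.3.4]{Wa}. Choose such a supercuspidal $\varrho_{v_0}$. At each real place choose such a discrete series $\varrho_v$ whose contragredient has infinitesimal character $\lambda$.

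\smallskip
{\it Step 2: a cusp form.} Fix $f^S\ne0$. All the functions $\mathcal E(f_S\otimes f^S)$ and $\theta(\varphi)$ are $O(\|g\|^A)$ for a single $A$, independent of $\lambda$. Let $m$ be the conjugate of a diagonal $K$-finite matrix coefficient of $\varrho_S$, normalized so that $m*m=m=m^*$. It has compact support at $v_0$. At infinity it decays like $\|g\|^{-A'}$, where $A'\to\infty$ as $B\to\infty$ \cite{TV}. So for large $B$ the integral
$$\Xi(g_1,g_2)=\int_{G(F_{0,S})}m(h)\,\mathcal E(f)(g_1h)\,\theta(\varphi)(g_2h)\,dh$$
converges absolutely to a continuous function of moderate growth.

By Step 1, $m$ acts on $I_S\widehat\otimes\omega_S$ as a nonzero projection. Choose $K$-finite $f_S,\varphi_S$ with $m(f_S\otimes\varphi_S)\ne0$, and a nonzero $K\times K$-isotypic component $y$ of this vector. The same component of $\Xi$ is $(\mathcal E\otimes\theta)(y\otimes f^S\otimes\varphi^S)$. This is nonzero for some $\varphi^S$. Indeed $\mathcal E$ is injective, and shrinking the support of $\varphi^S$ recovers the values of $\varphi_S$ at rational points from $\theta$. Thus $\Xi\ne0$.

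By weak approximation, $\Xi$ is nonzero at a point with trivial components in $S$. Translating $f^S$ and $\varphi^S$, we may assume that $\Xi(1,1)\ne0$. Then $\phi(g)=\Xi(g,g)$ is a nonzero automorphic form on $G$ generating $\varrho_S$ at $S$. It is cuspidal because $\varrho_{v_0}$ is supercuspidal. Since $m*m=m=m^*$,
$$\int_{G(F_0)\backslash G(\A_{F_0})}\mathcal E(f)\,\theta(\varphi)\,\overline\phi=\|\phi\|^2\ne0 .$$
The integral stays nonzero for the component of $\phi$ in some irreducible cuspidal representation $\varrho$.

\smallskip
{\it Step 3: the $L$-value.} With $\mathcal E(f,s)$ in place of $\mathcal E(f)$, this is the zeta integral of \cite[Part B]{GPR} and \cite{BAS}; see also \cite[Chapter 10]{GRS}. It vanishes unless $\varrho$ is globally generic. For factorizable data and large $S'$ it equals
\begin{equation}\label{gps}
\frac{L^{S'}(s+\hf,\varrho^\vee\times T)}{L^{S'}(2s+1,T,R)}\prod_{v\in S'}\int_{U_G\backslash G}\overline{W_v(g)}\,f_{v,s}(g)(1)\,(\omega(g)\varphi_v)(e_N)\,dg .
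\end{equation}
Here $R$ is the symmetric square or a twisted Asai representation, and $f_{v,s}$ takes values in the Whittaker model of $T_v$.

Let $\Lambda$ be the strong transfer of the generic representation $\varrho^\vee$ to the general linear group \cite{CKPS,KK}. It has angles $\lambda$, and its cuspidal constituents are fixed by $*$. After a base change to a CM field and a twist, each constituent is regular algebraic and conjugate self-dual. So $\Lambda$ is everywhere tempered \cite[Theorem 1.2]{Car}, and hence so is $\varrho$.

Now write a local integral in Iwasawa coordinates $a_1,\dots,a_N$. (At a split place there are two such sets of variables.) The integrand is negligible unless $|a_1|\ll\dots\ll|a_N|\ll1$. The modular characters cancel. On that region it is bounded by
$$\textstyle\prod_i|a_i|^{{\rm Re}(s)+1/2-\delta}\,|a_i/a_N|^{-\vartheta},$$
where $\delta>0$ is arbitrary and $\vartheta<\hf$ exceeds the exponents of $T_v$. The local integrals are therefore holomorphic at $s=0$. The denominator in \eqref{gps} does not vanish there \cite[Theorem 5.1]{Sh}. Hence $\prod_iL^{S'}(\hf,\Lambda\times T_i)\neq0$. Each factor is finite, and so are the omitted local factors.
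\end{proof}

\begin{cor}\label{cor}
Let $F/F_0$ be a tower of cyclic extensions. Let $(L,L_0)$ be $(F,F_0)$ or $(F(\sqrt{-1}),F_0(\sqrt{-1}))$. Let $\Theta_j$ be finitely many pure representations of exponent $0$ over $L$. Suppose that there are a finite place $u$ of $F_0$, split in $L$, and a character $\nu$ of $F_{0,u}^\times$ with $\nu^2$ ramified, such that every $\Theta_j\otimes\nu^{-1}$ is unramified at all places above $u$.

Then for every $B$ there is a tempered $\Lambda$ over $L$, of rank at least $4$, with $L^S(\hf,\Lambda\times\Theta_j)\ne0$ for all $j$ and $S$. Its angles are integers, include $0$, and are at least $B$ apart. In the first case they form one symmetric set at all embeddings. In the second they form one set of nonnegative numbers at all embeddings above $\Phi$.
\end{cor}

\begin{proof}
Let the $T_i$ be the constituents of the inductions of the $\Theta_j$ to $L_0$. Their ramification at $u$ shows that $T_i\not\simeq T_j^*$. Apply the theorem with $N\geq2$ and base change to $L$. In the unitary case, shift the angles by $\hf$ using a character fixed by $*$; twisting the $T_i$ by such a character preserves the hypothesis.
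\end{proof}

\subsection{Monomial representations}\label{s:monomial}

Let $\pi$ be regular algebraic cuspidal on $\GL_n(\A_F)$, with exponent $e$ and angles $a_{\tau,1}>\dots>a_{\tau,n}$. Purity for all the $\pi^\sigma$ shows that $a_{\tau,i}$ depends only on the restriction of $\tau$ to the largest CM or totally real subfield of $F$.

If $F$ contains a CM field, put $K=F$ and let $\Phi$ be a CM type lifted from that field. Otherwise put $K=F(\sqrt{-1})$ and let $\Phi$ be lifted from $\Q(\sqrt{-1})$. In this second case $a_{\tau,n+1-i}=-a_{\tau,i}$.

A {\it monomial} representation of rank $k$, exponent $e'$ and angles $\beta_{\tau,i}$ $(\tau\in\Phi)$ is one of the form
$$
\boxplus_{i\le k}\,\chi_i|\cdot|^{e'}\quad(K=F),\qquad
\boxplus_{i\le k/2}\,{\rm AI}_{K/F}(\chi_i)|\cdot|^{e'}\ \big[\boxplus\ \chi_0|\cdot|^{\lceil e'\rceil}\big]\quad(K\ne F).
$$
Here $\chi_i$, for $i\geq1$, is a unitary Hecke character of $K$ with angle $\beta_{\tau,i}$ at $\tau\in\Phi$. The bracket is present only for odd $k$, and $\chi_0$ is a character of $F$ of finite order. For the angles used below such characters exist, by pullback from a CM field. Twists of finite order let us prescribe their ramification at finitely many places, and the signature of $\chi_0$.

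For $0\le j<n$, let $\Pi^{(n-j)}$ be monomial of rank $n-j$, with
$$\text{exponent }(-1)^je\qquad\text{and angles }(-1)^j(a_{\tau,i}-j/2).$$
These representations are cohomological, and consecutive ones satisfy (1) of Definition~\ref{good}. Indeed, the $a_{\tau,i}$ are at least $1$ apart and move by $\hf$ at each step. If $K\ne F$, the innermost angle of a $\chi_i$ has absolute value at least $\hf$, and at least $1$ in odd rank, while $\lceil e'\rceil-e'\le\hf$. The inequalities in (1) are then strict for reasons of parity.

Given a permissible signature $\e$ for $\pi$, define $\e^{(k)}$ by $\e^{(n)}=\e$ and $\e^{(k)}\e^{(k-1)}=\sgn^k$. Choose the characters $\chi_0$ so that $\e^{(k)}$ is permissible for $\Pi^{(k)}$. Then $\Pi^{(n)}$ is pure and $\Pi^{(n)}_\infty\simeq\pi_\infty$.

\begin{lemma}\label{ladder}
Given a finite extension of $F$, the characters can be chosen so that each pair $(\Pi^{(k)},\Pi^{(k-1)})$ is good over every intermediate field.
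\end{lemma}

The passage from noncentral to central nonvanishing through a $p$-adic measure is as in \cite{DJR}.

\begin{proof}
Start with any $\chi_i$, $i\ge1$. Take a finite place $u$ that splits in all the fields involved and at which these characters are unramified. Take the $\chi_0$ ramified at $u$. Then (3) holds above $u$.

The exponents of two constituents of adjacent members add up to $0$ or $\hf$. In the second case their contribution to (2) is a value on the line ${\rm Re}(s)=1$, and is nonzero. In the first case it is a product of values $L(\hf,\alpha\circ N_{L/K})$, for finitely many $L/K$. Here $\alpha$ has the form $\chi\chi'$, $\chi\chi'^c$ or $\chi\cdot(\chi_0\circ N_{K/F})$, where $c$ is conjugation over $F$, and its angles lie in $\hf+\Z$. We modify the $\chi_i$ one at a time, each time treating the values whose other character is already fixed. It is therefore enough to prove the following.

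{\it Given finitely many such pairs $(\alpha,L)$, there is a character $\theta$ of $K$ of finite order, unramified above $u$, with all $L(\hf,\alpha\theta\circ N_{L/K})\ne0$.}

Take a large prime $p$ that splits completely in every $L$, so that all CM types are $p$-ordinary. The character $\alpha|\cdot|^{1/2}\circ N_{L/K}$ is algebraic and critical. Kings and Sprang \cite[\S5]{KS} construct a bounded $p$-adic measure on the ray class group of $L$ modulo $p^\infty\mathfrak f$. Its integral against a critical character with a given ordinary CM type is the critical $L$-value, times a nonzero period ratio and explicit Gauss sums and Euler factors.

Twist this measure by our character and push it to the Galois group $\Gamma\simeq\Z_p^h$ of the compositum of the $\Z_p$-extensions of $K$. The resulting measure is nonzero. To see this, take an algebraic character factoring through $\Gamma$ whose infinity type is a large negative multiple of the CM type. Its integral involves an absolutely convergent Euler product, and the extra Euler factors are nonzero for reasons of absolute value.

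Bounded measures on $\Gamma$ form an integral domain. So the convolution of our finitely many measures is nonzero on some $\theta$ of finite order, and this $\theta$ will do.
\end{proof}

\section{Behaviour under twisting}\label{s:main}

\subsection{Statement of the theorems}

Let $E/F$ have degree $d$, and suppose that $\pi_E$ exists and is cuspidal. By a base change we mean a representation that is the local base change at the archimedean places and at almost all others. Let $\e$ be a permissible signature for $\pi_E$.

For a real place $v$ of $F$, let $s_v$ be the number of complex places of $E$ above $v$, and put
$$m_v=s_v+\#\{w|v\ \text{real}:\e_w=-\}.$$
Choose permissible signatures $\e_1,\dots,\e_d$ for $\pi$. If $n$ is even, we require that exactly $m_v$ of them be $-$ at $v$, for every $v$. For an algebraic Hecke character $\xi$ of $E$ put
$$
\mathcal Q=\frac{p^{\e\e_\xi}(\pi_E\otimes\xi)}{\big(\G(\xi)\Delta_{E/F}\big)^{n(n-1)/2}\ \prod_vc(\pi_v)^{s_v}\ \prod_{j=1}^dp^{\e_j}(\pi)} .
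$$
The constant $c(\pi_v)\ne0$ is defined in \eqref{const}. It depends only on the representation $\pi_v$ of $\GL_n(\R)$ and on our fixed archimedean choices. Some such constant is unavoidable, since the generators over $\R$ and over $\C$ were chosen independently.

\begin{thm}\label{main}
Let $\pi$ be a regular algebraic cuspidal representation of $\GL_n(\A_F)$ satisfying {\rm (H)}.
\begin{enumerate}
\item If $E/F$ is Galois and solvable, and $\e$ is invariant under its Galois group, then $\mathcal Q\sim1$. In particular, $\mathcal Q$ lies in the field of rationality $\Q(\pi,\xi)$.
\item If $E/F$ is a tower of cyclic extensions, then $\mathcal Q$ is algebraic for every $\e$.
\item Let the weight be regular and $E/F$ arbitrary. Suppose that $\pi$ has a cuspidal base change to every field between $F$ and the Galois closure of $E/F$. Then $\mathcal Q$ is algebraic for every $\e$.
\end{enumerate}
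\end{thm}

\begin{thm}\label{factor}
Assume {\rm (H)} and let $n$ be even. Put $q_v(\pi)=p^{\sgn_v}(\pi)/p^+(\pi)$, where $+$ is the trivial signature and $\sgn_v$ is $-$ only at $v$. Then
$$p^\e(\pi)\sim p^+(\pi)\prod_{\e_v=-}q_v(\pi)\qquad\text{for all }\e.$$
\end{thm}

\subsection{Cyclic extensions}

Let $E/F$ be cyclic of prime degree $d$, let $\eta$ run over the characters of its Galois group, and put $\Delta=\Delta_{E/F}$. For a cohomological $\Pi$ of rank $k$ over $F$, with permissible signature $\e$, put
$$\mathcal D^\e(\Pi)=\partial p^\e(\Pi_E)\Big/\prod_\eta\partial p^{\e\e_\eta^{k-1}}(\Pi).$$
By \eqref{disc} and \eqref{twist},
\begin{equation}\label{D}
\partial p^\e(\Pi_E)\Big/\prod_\eta\partial p^{\e\e_\eta^{k}}(\Pi\otimes\eta)=(\partial\Delta)^{-k(k-1)/2}\,\mathcal D^\e(\Pi).
\end{equation}

\begin{prop}\label{cyclic}
If $\pi$ satisfies {\rm (H)}, then $\mathcal D^\e(\pi)=\partial\big(\Delta^{n(n-1)/2}\prod_vc(\pi_v)^{s_v}\big)$, whether or not $\pi_E$ is cuspidal.
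\end{prop}

The case $n=1$ is trivial. For $n\ge2$, choose the $\Pi^{(k)}$ by Lemma~\ref{ladder} for $E/F$, and put $\Pi=\Pi^{(n)}$. The proposition follows from the next two lemmas.

\begin{lemma}\label{descend}
The formula of Proposition~\ref{cyclic} holds for $\mathcal D^\e(\Pi)$.
\end{lemma}

\begin{proof}
Put $\mathcal D_k=\mathcal D^{\e^{(k)}}(\Pi^{(k)})$, so that $\mathcal D_1=1$. Apply Proposition~\ref{rs} to $(\Pi_E^{(k)},\Pi_E^{(k-1)})$. Divide by the same identities for the pairs $(\Pi^{(k)}\otimes\eta,\Pi^{(k-1)})$, with signatures $\e^{(k)}\e_\eta^k$ and $\e^{(k-1)}\e_\eta^k$.

The $L$-values cancel. So do the central characters, since $N_{E/F}(t)=t^d$. So do the numbers $z$ at archimedean places that split in $E$. Also $|D_E/D_F^d|^{1/2}=\pm i^{\sum s_v}\Delta$. By \eqref{D} we are left with
$$\mathcal D_k\mathcal D_{k-1}=\partial\Big(\Delta^{\frac{k(k-1)}2+\frac{(k-1)(k-2)}2}\prod_vc_{k,v}^{s_v}\Big).$$
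Here, with the subscript $\C$ denoting local base change,
$$c_{k,v}=\frac{i^{(k-1)(k-2)/2}\ z(\Pi^{(k)}_{v,\C},\Pi^{(k-1)}_{v,\C})}{z(\Pi_v^{(k)},\Pi_v^{(k-1)})\ z(\Pi_v^{(k)}\otimes\sgn,\Pi_v^{(k-1)})}.$$
Induction on $k$ gives the lemma with
\begin{equation}\label{const}
c(\pi_v)=\prod_{k=2}^nc_{k,v}^{(-1)^{n-k}} .
\end{equation}

At a real place, the $\Pi_v^{(k)}$ are determined by $\pi_v$ and $\e_v$, and the conjugate representations are determined in the same way by $\pi^\sigma_v$. Changing $\e_v$ twists the members of odd rank by $\sgn$. This does not alter $c_{k,v}$, since moving $\sgn$ from one argument of $z$ to the other changes $z$ by a sign depending only on $k$. So $c(\pi_v)$ depends only on $\pi_v$.
\end{proof}

\begin{lemma}\label{compare}
$\mathcal D^\e(\pi)=\mathcal D^\e(\Pi)$.
\end{lemma}

\begin{proof}
We shall construct auxiliary representations and prove an identity
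\begin{equation}\label{key}
\frac{\partial p^\e(\pi)}{\partial p^\e(\Pi)}=\sigma\big(\omega_\Pi\omega_\pi^{-1}(t)\big)^{m}\ \partial\Big(\frac{\mathcal R(\pi)}{\mathcal R(\Pi)}\Big),
\end{equation}
where $\mathcal R$ is a Rankin--Selberg value or a quotient of two. The identity will also hold, with the same $m$ and the same auxiliary representations, for $\pi\otimes\eta$ and $\Pi\otimes\eta$ with signature $\e\e_\eta^n$. It will hold as well after base change of everything to $E$. Since $\mathcal R(\pi_E)=\prod_\eta\mathcal R(\pi\otimes\eta)$, and likewise for $\Pi$, the lemma then follows from \eqref{D}.

\smallskip
{\it Regular weight.} Let $\Sigma$ be monomial of rank $n-1$, exponent $\hf-e$ and angles $1-a_{\tau,i}$, with $\e\,\sgn^n$ permissible. Take all its characters ramified above a place that splits in $EK$ and at which $\pi$ and $\Pi$ are unramified. The $a_{\tau,i}$ are at least $2$ apart, so $(\pi,\Sigma)$ and $(\Pi,\Sigma)$ satisfy (1) of Definition~\ref{good}. Sums of exponents are at least $\hf$, which gives (2). The ramification gives (3). So both pairs are good over $E$, and Proposition~\ref{rs} gives \eqref{key} with $m=0$ and $\mathcal R(\pi)=L^S(\hf,\pi\times\Sigma)$.

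\smallskip
{\it Other weights.} Now $F$ is a tower of cyclic extensions over a totally real field $F_0$. Choose a finite place $u$ of $F_0$ that splits in $EK$ and above which $\pi$ and $\Pi$ are unramified. Choose $\nu$ as in Corollary~\ref{cor}. Take a new monomial representation with the rank, exponent and angles of $\Pi^{(n-1)}$, whose characters $\chi_i$ agree with $\nu$ on the units at every place above $u$. We enlarge its summands as follows.

For $i\ge1$, apply Corollary~\ref{cor} over $K$ to the representations
$$(\pi|\cdot|^{-e}\otimes\eta)_K\otimes\chi_i,\qquad(\Pi|\cdot|^{-e}\otimes\eta)_K\otimes\chi_i\qquad(\text{all }\eta).$$
Use the first case of the corollary if $K=F$, and the second otherwise. This gives a representation $\Lambda_i$. Replace $\chi_i$ by $\chi_i\otimes\Lambda_i$.

If $\chi_0$ is present and $e\in\Z$, treat it in the same way over $F$, using the first case. Here we include one candidate $\chi_0$ of each signature in the list, so that its signature can be chosen after $\Lambda_0$. If $\chi_0$ is present and $e\notin\Z$, leave that summand as a character, to be chosen last.

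Call the result $\Sigma$. At least one summand has been enlarged, since otherwise $n=2$ and the weight is regular. Besides the angles of $\Pi^{(n-1)}$, the representation $\Sigma$ has new angles
$$y_{\tau,1}>\dots>y_{\tau,M}>0>y_{\tau,M+1}>\dots>y_{\tau,2M},\qquad M\ge2 .$$
By increasing $B$ at each application of the corollary, we make these at least $3$ apart, far from the angles of $\pi$, and ordered independently of $\tau\in\Phi$. (This is why the unitary case is needed when $K\ne F$: inducing a twist of a $\Lambda_i$ with symmetric angles would produce close pairs.) Then $\Sigma$ is cohomological of rank $n-1+2M$.

Let $\Pi'$ be monomial of rank $n'=2M-2$ and exponent $e+1$, with angles $\frac32-y_{\tau,j}$. Here $j<2M$ and $j\ne M$ if $K=F$, while $j<M$ if $K\neq F$. The negatives of these angles lie one in each gap between new angles of equal sign, at distance at least $\frac32$ from both ends. So the shift of the exponent by $1$ leaves them in their gaps. The remaining $n$ gaps of $\Sigma$ are filled by $\pi$. Thus $\Pi'\boxplus\pi$ is cohomological, and $(\Sigma,\Pi'\boxplus\pi)$ satisfies (1).

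We check (2) over $E$. The factors pairing $\pi$ with an enlarged summand are nonzero by the choice of the $\Lambda_i$. In all other factors the exponents add up to at least $\hf$.

For (3), take a place that splits in $EK$ and at which everything chosen so far is unramified. The unitary parts of $\Sigma$ and $\Pi'$ are tempered, so the factors whose exponents add up to $0$ or $1$ satisfy (3) there. If $\chi_0$ remains to be chosen, take it ramified at this place. If $n$ is even, we fix the signature of $\chi_0$ so that $\e\,\sgn^{n'/2+1}$ is permissible for $\Sigma$.

All this applies equally to $\Pi$. So $(\Sigma,\Pi'\boxplus\pi)$ and $(\Sigma,\Pi'\boxplus\Pi)$ are good over $E$. Apply Propositions~\ref{rs} and \ref{sum} to both and divide. Since $\pi_\infty\simeq\Pi_\infty$, the numbers $z$, $\kappa$ and $\partial p(\Sigma)$ cancel, as does $L^S(\hf,\Sigma\times\Pi')$. What remains is \eqref{key}, with
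\[
m=n'+1,\qquad \mathcal R(\pi)=\frac{L^S(\hf,\Sigma\times\pi)}{L^S(1,\Pi'\times\pi^\vee)} .\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{factor}]
Let $\delta,\delta'$ be signatures with disjoint supports. Choose a quadratic extension $E/F$ whose character has signature $\delta\delta'$. The signatures $+$ and $\delta$ have the same pullback to $E$. Proposition~\ref{cyclic}, applied to both, gives
$$p^+(\pi)\,p^{\delta\delta'}(\pi)\sim p^\delta(\pi)\,p^{\delta'}(\pi).$$
Now use induction on the support of $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{twist} we may take $\xi=1$. If $n$ is odd, let $+$ denote the permissible signature and put $q_v=1$. By Theorem~\ref{factor}, we must compare $p^\e(\pi_E)$ with
\begin{equation}\label{target}
\Delta_{E/F}^{n(n-1)/2}\,p^+(\pi)^d\prod_vc(\pi_v)^{s_v}q_v(\pi)^{m_v}.
\end{equation}

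We prove (1) and (2) by induction on $d$. Let $E_1/F$ be the first step of the tower, cyclic of prime degree $\ell$. The representation $\pi_{E_1}$ is cuspidal and satisfies (H). Apply Proposition~\ref{cyclic} to the signatures $+$ and $\sgn_v$, and use Theorem~\ref{factor} over $F$ and $E_1$. We get
\begin{gather*}
p^+(\pi_{E_1})\sim\Delta_{E_1/F}^{n(n-1)/2}\,p^+(\pi)^\ell\prod_{v\text{ complex in }E_1}c(\pi_v)q_v(\pi),\\
\prod_{u|v}q_u(\pi_{E_1})\sim q_v(\pi)^\ell\qquad\text{if $v$ splits in }E_1,
\end{gather*}
where $v$ denotes real places of $F$. Substitute these into \eqref{target} for $E/E_1$, using $\Delta_{E/F}=\pm\Delta_{E/E_1}\Delta_{E_1/F}^{d/\ell}$.

In case (1), the exponents $m_u$ are equal for all $u|v$, so we obtain \eqref{target} for $E/F$. For (2), note that ${\rm Gal}(E_1/F)$ acts on the locally symmetric space over $E_1$. It preserves $\pi_{E_1}$, both rational structures, and the generators up to sign; compare \cite{CCDR}. So the $q_u(\pi_{E_1})$ with $u|v$ agree up to algebraic factors. Hence $q_u(\pi_{E_1})\approx q_v(\pi)$, and (2) follows.

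For (3), let $\widetilde E$ be the Galois closure of $E/F$. We work additively in the $\Q$-vector space $\C^\times/\overline\Q^\times$. For an intermediate field $E'$ with a permissible signature $\delta$, let $[E',\delta]$ be the class of $p^\delta(\pi_{E'})$. Extend this notation additively to products of such fields. By Artin's induction theorem,
$$1=\textstyle\sum_Cr_C\,\Ind_C1,\qquad r_C\in\Q,$$
where $C$ runs over the cyclic subgroups of ${\rm Gal}(\widetilde E/F)$. Let $F_C$ be the fixed field of $C$. We claim that
\begin{equation}\label{artin}
[E',\delta]=\textstyle\sum_Cr_C\,[E'\otimes_FF_C,\delta].
\end{equation}

Choose the $\Pi^{(k)}$ for $\pi_{E'}$ by Lemma~\ref{ladder}, applied to $\widetilde E/E'$. Choose $\Sigma$ as in the regular case of Lemma~\ref{compare}, with the auxiliary place split in $\widetilde EK$. These representations are monomial, so they admit every base change. All the pairs involved are good over every $E''$ between $E'$ and $\widetilde E$.

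Apply Proposition~\ref{rs} over $E''$ to these pairs, for all $\sigma$ fixing $\overline\Q$. It expresses $[E'',\delta]$ as a fixed signed sum of classes of $L$-values of their base changes, plus one term for each archimedean place of $E''$. That term depends only on the place of $E'$ below and on whether the place is real or complex. Both the partial $L$-functions and the numbers of such places depend additively on the permutation representation attached to $E''/E'$. This proves \eqref{artin}.

Every factor of $E\otimes_FF_C$ is cyclic over $F_C$. At a real place $u$ of $F_C$ above $v$, the numbers $s_u$ and $m_u$ for these factors add up to $s_v$ and $m_v$. So part (2) and Theorem~\ref{factor} give
$$[E\otimes_FF_C,\e]=\sum_j[F_C,\e_j]+\sum_vn_{C,v}\,s_v\,[c(\pi_v)],$$
where $n_{C,v}$ counts the real places of $F_C$ above $v$. This number is the trace of a complex conjugation on $\Ind_C1$, so $\sum_Cr_Cn_{C,v}=1$. Multiply by $r_C$, sum over $C$, and apply \eqref{artin} to $(E,\e)$ and to each $(F,\e_j)$. This gives (3).
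\end{proof}

\subsection{Some remarks}\label{s:remarks}

\begin{rem}
Let $\xi$ have finite order and put $\rho=\Ind_E^F\xi$. Then $\G(\xi)\Delta_{E/F}\sim\G(\det\rho)$. So the right hand side of the theorem in the introduction is
$$\G(\det\rho)^{n(n-1)/2}\,p^\e(\pi)^{\dim\rho}.$$
This is the formula of \cite{RS} with an Artin representation in place of a character.
\end{rem}

\begin{rem}
One expects $\mathcal Q$ to be algebraic whenever $\pi_E$ exists, without (H). Two cases of nonregular weight remain open. The first is that of fields $F$ not reached from a totally real field by cyclic steps. The second is that of extensions $E/F$ that are not towers of cyclic extensions. In both, our argument would need base change and automorphic induction that are not available for the representations in Theorem~\ref{nonvan}. We have also not determined the Galois action on the algebraic numbers in parts (2) and (3) of Theorem~\ref{main}.
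\end{rem}

\begin{thebibliography}{CCDR}
\small
\bibitem[AC]{AC} J.~Arthur and L.~Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.
\bibitem[Bar]{Bar} E.~M.~Baruch, A proof of Kirillov's conjecture, Ann. of Math. 158 (2003).
\bibitem[BAS]{BAS} A.~Ben-Artzi and D.~Soudry, $L$-functions for ${\rm U}_m\times R_{E/F}\GL_n$ $(n\le[m/2])$, Contemp. Math. 488 (2009).
\bibitem[Ber]{Ber} J.~Bernstein, $P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$, Lecture Notes in Math. 1041, 1984.
\bibitem[BZ]{BZ} J.~Bernstein and A.~Zelevinsky, Induced representations of reductive $p$-adic groups I, Ann. Sci. ENS 10 (1977).
\bibitem[Bl]{Bl} D.~Blasius, Period relations and critical values of $L$-functions, Pacific J. Math., special issue (1997).
\bibitem[BW]{BW} A.~Borel and N.~Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
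\bibitem[Car]{Car} A.~Caraiani, Local-global compatibility and the action of monodromy on nearby cycles, Duke Math. J. 161 (2012).
\bibitem[CCDR]{CCDR} G.~Castellano, S.-Y.~Chen, N.~Darshan and A.~Raghuram, Betti--Whittaker periods under duality: variations and applications, arXiv:2607.17617.
\bibitem[Ch1]{Ch1} S.-Y.~Chen, Algebraicity of ratios of Rankin--Selberg $L$-functions and applications to Deligne's conjecture, arXiv:2205.15382.
\bibitem[Ch2]{Ch2} S.-Y.~Chen, Period relations between the Betti--Whittaker periods for $\GL_n$ under duality, arXiv:2302.04714.
\bibitem[Cl]{Cl} L.~Clozel, Motifs et formes automorphes, in {\it Automorphic forms, Shimura varieties, and $L$-functions} I, Academic Press, 1990.
\bibitem[CKPS]{CKPS} J.~Cogdell, H.~Kim, I.~Piatetski-Shapiro and F.~Shahidi, Functoriality for the classical groups, Publ. Math. IH\'ES 99 (2004).
\bibitem[DJR]{DJR} M.~Dimitrov, F.~Januszewski and A.~Raghuram, $L$-functions of $\GL_{2n}$: $p$-adic properties and non-vanishing of twists, Compos. Math. 156 (2020).
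\bibitem[Fr]{Fr} J.~Franke, Harmonic analysis in weighted $L_2$-spaces, Ann. Sci. ENS 31 (1998).
\bibitem[FS]{FS} J.~Franke and J.~Schwermer, A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups, Math. Ann. 311 (1998).
\bibitem[GPR]{GPR} S.~Gelbart, I.~Piatetski-Shapiro and S.~Rallis, {\it Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, 1987.
\bibitem[GRS]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, {\it The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.
\bibitem[GL]{GL} H.~Grobner and J.~Lin, Special values of $L$-functions and the refined Gan--Gross--Prasad conjecture, Amer. J. Math. 143 (2021).
\bibitem[HN]{HN} T.~Hara and K.~Namikawa, A motivic interpretation of Whittaker periods for $\GL_n$, arXiv:2208.08716.
\bibitem[HR]{HR} G.~Harder and A.~Raghuram, {\it Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Studies 203, 2020.
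\bibitem[HL]{HL} M.~Harris and J.-S.~Li, A Lefschetz property for subvarieties of Shimura varieties, J. Algebraic Geom. 7 (1998).
\bibitem[Hi]{Hi} H.~Hida, On the critical values of $L$-functions of $\GL(2)$ and $\GL(2)\times\GL(2)$, Duke Math. J. 74 (1994).
\bibitem[JPSS]{JPSS} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, Rankin--Selberg convolutions, Amer. J. Math. 105 (1983).
\bibitem[JS]{JS} H.~Jacquet and J.~Shalika, On Euler products and the classification of automorphic representations I, II, Amer. J. Math. 103 (1981).
\bibitem[JLS1]{JLS1} Y.~Jin, D.~Liu and B.~Sun, Archimedean period relations for Rankin--Selberg convolutions, Adv. Math. 478 (2025), 110393.
\bibitem[JLS2]{JLS2} Y.~Jin, D.~Liu and B.~Sun, Betti--Whittaker periods of the contragredient representations for $\GL(n)$, arXiv:2606.23171.
\bibitem[KK]{KK} H.~Kim and M.~Krishnamurthy, Stable base change lift from unitary groups to $\GL_n$, Int. Math. Res. Pap. (2005).
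\bibitem[KS]{KS} G.~Kings and J.~Sprang, Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation, Ann. of Math. 202 (2025); arXiv:1912.03657.
\bibitem[Lin]{Lin} J.~Lin, Special values of automorphic $L$-functions for $\GL_n\times\GL_{n'}$ over CM fields, factorization and functoriality of arithmetic automorphic periods, arXiv:1511.03519.
\bibitem[Ma]{Ma} J.~Mahnkopf, Cohomology of arithmetic groups, parabolic subgroups and the special values of $L$-functions on $\GL_n$, J. Inst. Math. Jussieu 4 (2005).
\bibitem[MW1]{MW1} C.~M{\oe}glin and J.-L.~Waldspurger, Le spectre r\'esiduel de $\GL(n)$, Ann. Sci. ENS 22 (1989).
\bibitem[MW2]{MW2} C.~M{\oe}glin and J.-L.~Waldspurger, {\it Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Pa]{Pa} A.~Panchishkin, Motives over totally real fields and $p$-adic $L$-functions, Ann. Inst. Fourier 44 (1994).
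\bibitem[Ra]{Ra} A.~Raghuram, Critical values of Rankin--Selberg $L$-functions for $\GL_n\times\GL_{n-1}$ and the symmetric cube $L$-functions for $\GL_2$, Forum Math. 28 (2016).
\bibitem[RS]{RS} A.~Raghuram and F.~Shahidi, On certain period relations for cusp forms on $\GL_n$, Int. Math. Res. Not. (2008); arXiv:0707.1708.
\bibitem[Sh]{Sh} F.~Shahidi, On certain $L$-functions, Amer. J. Math. 103 (1981).
\bibitem[TV]{TV} P.~Trombi and V.~S.~Varadarajan, Asymptotic behaviour of eigenfunctions on a semisimple Lie group: the discrete spectrum, Acta Math. 129 (1972).
\bibitem[Wa]{Wa} N.~Wallach, {\it Real reductive groups} II, Academic Press, 1992.
\bibitem[Yo]{Yo} H.~Yoshida, On a conjecture of Shimura concerning periods of Hilbert modular forms, Amer. J. Math. 117 (1995).
\end{thebibliography}

\end{document}
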